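\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Multi-soliton solutions of KP equation with integrable boundaries in a half-plane and in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact solutions of the KP-1 and KP-2 equations are constructed in a wedge with two non-parallel integrable boundaries $y=0$ and $y=ct$. They correspond to $\overline\partial$-kernels with infinitely many delta-form terms. For finite and infinite kernels alike, the boundary condition is shown to be equivalent to a reflection symmetry of the kernel, with no weak-field approximation. Necessary and sufficient conditions of reality and nonsingularity are proved for KP-2 kernels with real spectral points and for one-sided KP-1 kernels. In these classes this gives all real nonsingular solutions in the half-plane and in the wedge. For the simplest lattice of spectral points, the wedge solutions are parametrized by trigonometric moment sequences (KP-1) and by Stieltjes moment sequences (KP-2).
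\end{abstract}

\noindent{\it Keywords\/}: Kadomtsev--Petviashvili equation, $\overline\partial$-dressing, integrable boundary condition, wedge, total positivity, moment problem

\section{Introduction}

The Kadomtsev--Petviashvili (KP) equation \cite{KP}
\begin{equation}\label{KP}
u_t+u_{xxx}+6uu_x+3\sigma^2\partial_x^{-1}u_{yy}=0
\end{equation}
is called KP-1 for $\sigma=i$ and KP-2 for $\sigma=1$. Large families of its solutions are produced by the $\overline\partial$-dressing of Zakharov and Manakov \cite{ZM,Kon}.

Boundary conditions compatible with integrability go back to Sklyanin \cite{Skl}. For KP, Gudkova and Habibullin \cite{GH} found the condition $u_y|_{y=0}=0$ and satisfied it by a symmetry of the Marchenko kernel. Habibullin \cite{Hab} treated a strip with two parallel boundaries, and Vereshchagin \cite{Ver} deformed a single boundary by changes of variables. Dubrovsky and Topovsky \cite{DT,DT2} derived a sufficient symmetry of the $\overline\partial$-kernel in the limit of weak fields. They obtained a determinant formula for $2N$-soliton solutions in the half-plane and examined the singularities of the two-soliton ones. Krichever and Zabrodin \cite{KZ} showed that a condition of this type, imposed for all odd times of the KP hierarchy, characterizes the CKP reduction.

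In the present paper the boundary may move. On the line $y=ct$ we impose
\begin{equation}\label{BC}
\bigl(6u_y-\sigma^2c\,u_x\bigr)\big|_{y=ct}=0 .
\end{equation}
This is the Galilean image of $u_y|_{y=0}=0$. It makes the flux of $u^2/2$ through the boundary, $u(3\sigma^2\partial_x^{-1}u_y-cu/2)$, vanish. The \emph{wedge problem} is to satisfy (\ref{BC}) on both lines $y=0$ and $y=ct$, $c\ne0$, for $\sigma^2t>0$. When $t$ is read as the distance along a channel, these lines are the walls of a channel of linearly varying width. The symmetry $(x,t)\to(-x,-t)$ interchanges diverging and converging channels.

We extend the result of \cite{DT} in three ways.
\begin{enumerate}
\item The kernel symmetry is proved to be necessary as well as sufficient, for every $c$ and for infinite kernels, using only the variables $x,y,t$ (Theorem \ref{T1}).
\item Exact solutions of the wedge problem are obtained. They necessarily contain infinitely many solitons. We know of no earlier soliton solutions of this problem.
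\item The real nonsingular solutions are determined completely in the half-plane and in the wedge, within the classes of kernels specified below (Theorems \ref{T2} and \ref{T3}, Corollaries \ref{C1}--\ref{C3}).
\end{enumerate}

For KP-2, the closest earlier result on singularities is due to Kodama and Williams \cite[Theorem 12.1]{KW}. For finitely many \emph{generic} real spectral points, they prove that a solution is nonsingular if and only if it comes from the totally nonnegative Grassmannian. That theorem does not apply here. One boundary forces the points into pairs $\pm z$ with equal sums, and two boundaries force them into infinite arithmetic progressions. Our proof keeps their idea of examining dominant exponentials and crossings of solitons, and adds a maximum principle that handles the coincidences.

The method of images for solitons is well established; see \cite{BH} for the nonlinear Schr\"odinger equation and \cite{Miles,Kod} for Mach reflection at one wall. The totally nonnegative Lagrangian Grassmannian, which appears below, was described combinatorially by Karpman \cite{Kar}.

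The paper is arranged as follows. Section 2 contains the determinant formula and the exact restrictions on the kernel. Section 3 treats KP-1. Section 4 proves the criterion of nonsingularity for KP-2, and Section 5 applies it to one and two boundaries.

\section{Basic formulas of $\overline\partial$-dressing, determinant formula for infinite kernels, exact restrictions from reality and boundary conditions}

Put $\theta(z)=zx+\sigma z^2y-4z^3t$. A kernel $\sum_kA_k\delta(\mu-\mu_k)\delta(\lambda-\lambda_k)$ with finitely many terms gives the solution \cite{Kon,DT}
\begin{equation}\label{det}
u=2\partial_x^2\ln\tau,\qquad
\tau=\det\Bigl(\delta_{kl}+\frac{R_l\,e^{\theta(p_k)-\theta(q_l)}}{p_k-q_l}\Bigr).
\end{equation}
Here $p_k=i\mu_k$, $q_k=i\lambda_k$ and $R_k=-2A_k/\pi$. For $\sigma=1$ our $y$ has the sign opposite to that in \cite{DT}.

We regard the kernel as a function $R(p,q)$ on $P\times Q$, where $P$ and $Q$ are disjoint countable sets, and put $Z=P\cup Q$. With $w=p-q$ and $s=p+q$,
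\begin{equation}\label{phase}
\theta(p)-\theta(q)=w\bigl[x+\sigma sy-(3s^2+w^2)t\bigr].
\end{equation}
A kernel is called \emph{admissible} if:
\begin{itemize}
\item[(a)] $\im(z/\sigma)$ is bounded on $Z$, and the distances between points of $Z$ are bounded below;
\item[(b)] the values of $\re w$ on the support of $R$ are positive and have no finite accumulation point;
\item[(c)] for every $N$, the series $\sum(1+|p|+|q|)^N|R(p,q)e^{\theta(p)-\theta(q)}|$ converges locally uniformly for real $x,y,t$ with $\sigma^2t>0$.
\end{itemize}
For a finite kernel, only the inequality $\re w>0$ is a restriction. All kernels below are admissible.

Expansion of (\ref{det}) gives the series
\begin{equation}\label{series}
\tau_R=\sum_{n\ge0}\frac1{n!}\sum_{(p_1,q_1),\dots,(p_n,q_n)}
\det\Bigl[\frac1{p_i-q_j}\Bigr]\prod_{i=1}^nR(p_i,q_i)\,e^{\theta(p_i)-\theta(q_i)},
\end{equation}
which we take as the definition in general. The Cauchy determinant vanishes if two $p_i$ or two $q_j$ coincide. Otherwise (a) and Hadamard's inequality bound it by $C^n$. By (c), the series converges absolutely with all derivatives, and $\tau_R$ is the limit of its finite truncations. Hence $u_R=2\partial_x^2\ln\tau_R$ solves (\ref{KP}) wherever $\tau_R\ne0$, with $\partial_x^{-1}u_{yy}=2\partial_x\partial_y^2\ln\tau_R$.

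By (b), $\tau_R\to1$ as $x\to-\infty$. At the first zero of $\tau_R$ on a line parallel to the $x$-axis, $\ln|\tau_R|\to-\infty$, so $u_R$ is unbounded. Thus nonsingularity means $\tau_R\neq0$.

For real $c$ we put
\[
a=\sigma c/6 .
\]

\begin{lemma}\label{L1}
Let $R\ne R'$ be admissible, let $G=R-R'$, and let $w_0$ be the least value of $\re w$ on the support of $G$.

{\rm(i)} For fixed $y,t$ and $x\to-\infty$,
\begin{equation}\label{lead}
u_R-u_{R'}=2\sum_{\re w=w_0}w\,G\,e^{\theta(p)-\theta(q)}+o(e^{w_0x}),
\end{equation}
and this expansion may be differentiated.

{\rm(ii)} Let $g(w,s)$ be $G$ times a polynomial. Suppose that $\sum_{\re w=w_0}g\,e^{\theta(p)-\theta(q)}$ is $o(e^{w_0x})$ on $y=ct$ for each $t$ with $\sigma^2t>0$. Then $g(w,s)+g(w,2a-s)=0$ for $\re w=w_0$.

{\rm(iii)} $u_R\neq u_{R'}$.
\end{lemma}

\begin{proof}
(i) Consider a term of (\ref{series}) with $n\ge2$ and $\sum\re w_i\le w_0$. It contains only amplitudes with $\re w_i<w_0$, so it cancels in $\tau_R-\tau_{R'}$. The same holds for $n=1$ and $\re w<w_0$. The terms with $\sum\re w_i>w_0$ contribute $o(e^{w_0x})$, by dominated convergence. Now take logarithms and differentiate.

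(ii) On $y=ct$ the phase (\ref{phase}) equals $wx-3w(s-a)^2t+w(3a^2-w^2)t$. After division by $e^{w_0x}$, the sum is an absolutely convergent trigonometric series in $x$ that tends to zero at $-\infty$. So its coefficients vanish: for each $w$,
\[
\sum_sg(w,s)\,e^{-3w(s-a)^2t}=0 .
\]
By (a), $\re\bigl(\sigma^2w(s-a)^2\bigr)\to+\infty$ as $|s|\to\infty$. Letting $\sigma^2t\to+\infty$ therefore separates the exponentials one after another. Two of them coincide only for the pair $s$, $2a-s$.

(iii) Suppose $u_R=u_{R'}$. Apply (ii) with $c=0$ to (\ref{lead}) and to its $y$-derivative. The even and the odd part of $G$ in $s$ both vanish for $\re w=w_0$, which is impossible.
\end{proof}

The function $\overline{\tau_R}$ is again of the form (\ref{series}), with a conjugate kernel. By (iii), $u_R$ is real if and only if
\begin{equation}\label{real}
R(p,q)=\overline{R(-\bar q,-\bar p)}\quad\mbox{(KP-1)},\qquad
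R(p,q)=\overline{R(\bar p,\bar q)}\quad\mbox{(KP-2)} .
\end{equation}

\begin{theorem}\label{T1}
The solution $u_R$ satisfies the boundary condition {\rm(\ref{BC})} if and only if
\begin{equation}\label{sym}
R(p,q)=R(a-q,a-p).
\end{equation}
In particular, it solves the wedge problem if and only if
\begin{equation}\label{wedge}
R(p,q)=R(-q,-p)=R(p+a,q+a).
\end{equation}
No nonzero finite kernel solves the wedge problem.
\end{theorem}

\begin{proof}
Let $R^c(p,q)=R(a-q,a-p)$ and
\[
\rho_c(x,y,t)=\bigl(x+\tfrac13\sigma^2c(y-ct),\ 2ct-y,\ t\bigr).
\]
The substitution $(p,q)\to(a-q,a-p)$ keeps $w$ and replaces $s$ by $2a-s$. It transposes the Cauchy matrices in (\ref{series}), and it acts on (\ref{phase}) as $\rho_c$ does. Hence $\tau_{R^c}=\tau_R\circ\rho_c$ and $u_{R^c}=u_R\circ\rho_c$.

Put $B=\partial_y-\frac16\sigma^2c\,\partial_x$. The map $\rho_c$ fixes the plane $y=ct$, and $B(f\circ\rho_c)=-Bf$ on that plane for every $f$. Therefore
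\[
2Bu_R=B(u_R-u_{R^c})\quad\mbox{on } y=ct ,
\]
and (\ref{sym}) implies (\ref{BC}).

Conversely, assume (\ref{BC}) and $G=R-R^c\ne0$. Then Lemma \ref{L1}(ii) applies to $g=w^2(s-a)G$. Since $G(w,2a-s)=-G(w,s)$, this $g$ is invariant under $s\to2a-s$, so it vanishes for $\re w=w_0$. Also $G(w,a)=0$ by antisymmetry. This contradicts the definition of $w_0$.

Finally, the two reflections generate the translation by $a$, and no nonempty finite support is invariant under it.
\end{proof}

Under (\ref{sym}) the function $\tau$ itself is invariant under $\rho_c$. The images of the closed half-plane under $\rho_0$ cover the half-space $\sigma^2t>0$. So do the images of the closed wedge under the group generated by $\rho_0$ and $\rho_c$. Thus a solution of either boundary problem is nonsingular in its domain if and only if it is nonsingular in the whole half-space.

\section{Multi-soliton solutions of KP-1 equation with one and two integrable boundaries}

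Here $\sigma=i$ and $t<0$. We consider \emph{one-sided} kernels, for which $\re p>0>\re q$. By (\ref{real}), the solution is real exactly when the matrix
\[
H_{pp'}=R(p,-\bar p')
\]
is Hermitian, and we may then take $Q=-\overline P$. For finite kernels, positivity conditions on such matrices are classical; see \cite{BPPP,LGZZ}.

\begin{theorem}\label{T2}
A one-sided kernel gives a real nonsingular solution if and only if $H$ is Hermitian and positive semidefinite.
\end{theorem}

\begin{proof}
Let $H$ be Hermitian. We have $-\theta(-\bar p)=\overline{\theta(p)}$, and $e^{\theta(p)-\theta(q)}/(p-q)$ is the integral of $e^{\theta(p)-\theta(q)}$ over $(-\infty,x)$. So (\ref{series}) is the Fredholm determinant $\det(1+K_x)$, where $K_x$ is the self-adjoint trace class operator on $L^2(-\infty,x)$ with quadratic form
\[
\sum_{p,p'}H_{pp'}\,\xi_p\overline{\xi_{p'}},\qquad
\xi_p=\int_{-\infty}^x\overline{\chi(x')}\,e^{\theta(p;\,x',y,t)}\,dx' .
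\]
If $H\ge0$, then $K_x\ge0$ and $\tau\ge1$.

Suppose instead that the form is negative on some finitely supported vector $\xi$. By (a), the set $P$ satisfies the Blaschke condition in the right half-plane. Let $B_p$ be the Blaschke product with zeros $P\setminus\{p\}$. A multiple of $B_p(z)/(z+\bar p)$ is the Laplace transform of a function $\chi_p\in L^2(-\infty,0)$ with $\int\chi_p(\eta)e^{p'\eta}d\eta=\delta_{pp'}$. The function $\chi$ defined by
\[
\overline{\chi(x')}=\sum_p\xi_p\,e^{-\theta(p;\,x,y,t)}\chi_p(x'-x)
\]
produces exactly the vector $\xi$, and its norm tends to zero as $x\to+\infty$. Hence the lowest eigenvalue of $K_x$ tends to $-\infty$. It is continuous in $x$, and $\|K_x\|\to0$ as $x\to-\infty$. So it equals $-1$ at some $x$, where $\tau=0$.
\end{proof}

For Hermitian $H$, the condition $R(p,q)=R(-q,-p)$ reads $H_{\bar p\bar p'}=\overline{H_{pp'}}$. In the wedge, $H$ is also invariant under the shift by $a=ic/6$, so it is a block Toeplitz matrix. By Herglotz's theorem, such a matrix is positive semidefinite if and only if its blocks are the Fourier coefficients of a positive semidefinite matrix measure on the circle. Its entries are then bounded, so (c) holds, because $\re\theta(p)=12t\,(\im p)^2\re p+O(1+|\im p|)$ and $t<0$.

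\begin{corollary}\label{C1}
Among one-sided kernels, the real nonsingular solutions with $u_y|_{y=0}=0$ are exactly those with $H\ge0$ and $H_{\bar p\bar p'}=\overline{H_{pp'}}$. Those in the wedge are exactly those that also satisfy $H_{p+a,p'+a}=H_{pp'}$.

For $P=\delta+a\Z$ with $\delta>0$, the real nonsingular wedge solutions correspond one-to-one to finite positive measures $\nu$ on the circle:
\[
H_{\delta+ma,\,\delta+na}=\int e^{i(m-n)\varphi}\,d\nu(\varphi).
\]
\end{corollary}

In the last case the reflection symmetry holds automatically. The uniform measure gives a diagonal $H$, that is, one line soliton with all its images. A mass $r$ at $\varphi_0$ gives
\[
\tau=1+r\int_{-\infty}^x\Bigl|\sum_{m\in\Z}e^{im\varphi_0+\theta(\delta+ma)}\Bigr|^2dx' .
\]

\section{Multi-soliton solutions of KP-2 equation, criterion of nonsingularity}

Here $\sigma=1$, $t>0$ and $Z\subset\mathbb R$. Thus $R(p,q)=0$ for $p<q$, and $u$ is real exactly when $R$ is real.

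For finite sets $P'\subset P$ and $Q'\subset Q$ of equal size, put $I=(Q\setminus Q')\cup P'$. For a function $f$ write $f(I)=\sum_{P'}f-\sum_{Q'}f$. Let $S_1(I)$ and $S_2(I)$ be these sums for $f=z$ and $f=z^2$. Collecting terms in (\ref{series}), we get
\begin{equation}\label{CI}
\tau=\sum_IC_I\,e^{\theta(I)},\qquad
C_I=\det[R(p,q)]\,\det\Bigl[\frac1{p-q}\Bigr]\quad(p\in P',\ q\in Q').
\end{equation}
Define a matrix $A$ in reduced echelon form, with rows indexed by $Q$ and columns by $Z$:
\begin{equation}\label{A}
A_{qq'}=\delta_{qq'},\qquad A_{qp}=(-1)^{|Q\cap(q,p)|}R(p,q).
\end{equation}
A \emph{window} $W$ is the part of $Z$ in a bounded interval, and $A_W$ is the submatrix with rows $Q\cap W$ and columns $W$. We say that $I$ \emph{lies in} $W$ if $P'\cup Q'\subset W$. In that case $\Delta_I$ denotes the minor of $A_W$ on the columns $I\cap W$. It does not depend on the choice of $W$. The matrix $A$ is \emph{totally nonnegative} if it is real and all $\Delta_I\ge0$.

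The coefficient $C_I$ is a positive multiple of $\Delta_I$. To see this, let $N(z)=\prod_{q\in Q\cap W}(z-q)$. The sign in (\ref{A}) is that of $N(p)/N'(q)$. The Lagrange interpolation matrix has the identity in the columns $Q\cap W$ and the entries $N(p)/((p-q)N'(q))$ elsewhere. Its maximal minors are ratios of Vandermonde determinants, hence positive. Expanding such a minor and $\Delta_I$ along the columns from $Q$, and multiplying the two, gives $C_I$ times a positive number.

\begin{theorem}\label{T3}
An admissible KP-2 kernel with real spectral points, finite or infinite, gives a real nonsingular solution for $t>0$ if and only if $A$ is totally nonnegative.
\end{theorem}

If $A$ is totally nonnegative, then $\tau\ge1$ by (\ref{CI}). In the rest of this section we assume that $R$ is real and $\tau>0$ for $t>0$, and we prove that all $\Delta_I\ge0$.

\subsection{Dominant terms}

Call $I$ a \emph{basis} if $\Delta_I\ne0$. In a basis, the points of $P'$ can be matched with those of $Q'$ so that $p>q$ in each pair.

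Let $\vartheta(z)=-4z^3+Yz^2+Xz+\mathrm{const}$. Then
\begin{equation}\label{tie}
\vartheta(p)-\vartheta(q)=w\,(X+Ys-3s^2-w^2),
\end{equation}
which tends to $-\infty$ along the pairs $p>q$. So only finitely many bases have $\vartheta(I)$ above a given bound, uniformly for bounded $X,Y$. Let $\F$ be the set of bases that maximize $\vartheta(I)$.

Put $(x,y,t)=(TX+x',\,TY+y',\,T)$ and let $T\to\infty$. By dominated convergence,
\begin{equation}\label{face}
e^{-T\max\vartheta(I)}\,\tau\ \longrightarrow\ \tau_0=\sum_{I\in\F}C_I\,e^{x'S_1(I)+y'S_2(I)}
\end{equation}
locally uniformly in $(x',y')$. Hence $\tau_0\ge0$.

Each argument below involves only a bounded family of cubics $\vartheta$. We may therefore work in one sufficiently large window $W$. We write $v_z$ for the columns of $A_W$ and $\langle S\rangle$ for the span of the columns with $z\in S$. The echelon form gives
\[
v_z\in\langle(-\infty,z)\rangle\quad\mbox{if and only if}\quad z\in P .
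\]

We use the greedy algorithm for bases of maximal weight \cite{Ox}. It says that $\F$ is obtained by choosing, independently on each \emph{level} $\{\vartheta=h\}$, columns that form a basis of $\langle\vartheta\ge h\rangle/\langle\vartheta>h\rangle$. Put
\[
D_z=\max_{I\ni z}\vartheta(I)-\max_{I\not\ni z}\vartheta(I),
\]
with the maxima taken over bases. Then
\begin{equation}\label{greedy}
D_z<0\iff v_z\in\langle\vartheta>\vartheta(z)\rangle,\qquad
D_z>0\iff v_z\notin\bigl\langle\{\vartheta\ge\vartheta(z)\}\setminus\{z\}\bigr\rangle .
\end{equation}
A point $z$ is \emph{active} if $D_z=0$, that is, if it belongs to some but not all members of $\F$.

A level contains at most three points. By (\ref{tie}), two different pairs $i<j$ with $\vartheta(i)=\vartheta(j)$ have different midpoints.

Finally, let $K\cup\{i\}$ and $K\cup\{j\}$ be bases with $i<j$. Then
\begin{equation}\label{exch}
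\Delta_{K\cup\{j\}}=\lambda\,(-1)^{|K\cap(i,j)|}\,\Delta_{K\cup\{i\}},
\end{equation}
where $\lambda$ is the coefficient of $v_i$ in the expansion of $v_j$ in the basis $K\cup\{i\}$. If both bases belong to $\F$, then $\lambda$ depends only on the part of $K$ on the level of $i$ and $j$.

\subsection{Exclusion of crossings}

\begin{lemma}\label{L2}
Let $\vartheta=-4(z-\alpha)(z-\beta)(z-b)$ with $\alpha\le\beta\le b$ and $b\in Z$. If $b$ is active, then no point $l<\alpha$ is active.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $l<\alpha$ be the leftmost active point. The cubic $\vartheta$ is positive and decreasing on $(-\infty,\alpha)$. So $l\in Q$ by (\ref{greedy}), and the other points on the level of $l$ lie in $(\beta,b)$.

\emph{Step 1: an eigenfunction.} Let $\tilde\tau$ correspond to the kernel $R(p,q)(l-q)/(l-p)$. Then $\phi=e^{-\theta(l)}\tilde\tau/\tau$ is the adjoint wave function at $z=l$. It satisfies
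\begin{equation}\label{heat}
\phi_y+\phi_{xx}+u\phi=0 .
\end{equation}
This is the standard Sato formula for finite kernels \cite{Dic}, and it passes to the limit.

The coefficients of $\tilde\tau$ are $g_IC_I$, where $g_I=\prod_{Q'}(l-q)/\prod_{P'}(l-p)$. This factor vanishes unless $l\in I$, and then its sign is $(-1)^{|(P'\cup Q')\cap(-\infty,l)|}$. All members of $\F$ agree to the left of $l$, so this sign is the same for all of them. Changing the sign of $\tilde\tau$ if necessary, we obtain in the limit (\ref{face})
\[
e^{-T\max\vartheta(I)}\,\tilde\tau\ \longrightarrow\ \tau_1=\sum_{I\in\F,\ l\in I}|g_I|\,C_I\,e^{x'S_1(I)+y'S_2(I)} .
\]

For real $\gamma$, let $I^\pm_\gamma$ maximize $\pm(S_2-2\gamma S_1)$ over $\F$. This is the same as maximizing the total weight $\pm(z-\gamma)^2$. Let $J^\pm_\gamma$ do the same over the members of $\F$ that contain $l$. Along the ray $(x',y')=\pm\Lambda(-2\gamma,1)$, $\Lambda\to+\infty$, these bases give the dominant terms of $\tau_0$ and $\tau_1$ respectively.

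The maximizers are unique except at finitely many $\gamma$. At such a value a single exchange $i\leftrightarrow j$ occurs, with $\gamma=(i+j)/2$. Since $\tau_0\ge0$, every $I^\pm_\gamma$ has a positive minor. Moreover, either $J^\pm_\gamma=I^\pm_\gamma$, or $J^\pm_\gamma$ arises from $I^\pm_\gamma$ by replacing a point $m$ on the level of $l$ by $l$.

\emph{Step 2: every $J^+_\gamma$ has a positive minor.} For large $\gamma$, the point $l$ has the greatest weight among the active points, so $J_\gamma^+=I_\gamma^+$. Now consider an exchange $i\leftrightarrow j$ in $J^+_\gamma$, where $l<i<j$ and $\gamma=(i+j)/2$.

If $i$ and $j$ are on the level of $l$, then $l$ is the farthest of the three from $\gamma$. So $J^+=I^+$ on both sides of $\gamma$.

Otherwise $I^+$ undergoes the same exchange, with the same $\lambda$. If $J^+$ has $l$ in place of $m$, then $|m-\gamma|>|l-\gamma|>|i-\gamma|$, so neither $l$ nor $m$ lies in $(i,j)$. By (\ref{exch}), the ratio of minors for $J^+$ equals that for $I^+$, which is positive.

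\emph{Step 3: some $J^-_\gamma$ has a negative minor.} The point $b$ is active and is the rightmost point of its level. So $b\notin I^-_\gamma$ for $\gamma\to-\infty$, and $b\in I^-_\gamma$ for $\gamma\to+\infty$. Hence an exchange $i\leftrightarrow b$, with $i\in\{\alpha,\beta\}$, occurs at $\gamma=(i+b)/2$.

At this $\gamma$ we have $l<i$, while the other points on the level of $l$ lie in $(i,b)$. So $l$ has the least weight on its level, and $l\notin I^-$. Thus $J^-$ has $l$ in place of some $m\in(i,b)$. By (\ref{exch}), the ratio of minors for $J^-$ is the negative of that for $I^-$. Consequently $\tau_1<0$ at some point $(x'_0,y'_0)$.

\emph{Step 4: the maximum principle.} The points $(S_1,S_2)$ of the bases $J_\gamma^+$ are the vertices of the upper boundary of the convex hull of the exponents of $\tau_1$. No other term lies on that boundary. By the weighted arithmetic--geometric mean inequality, each other term is at most $Ce^{-\epsilon y'}$ times the sum of the vertex terms for $y'>0$, with some $\epsilon>0$. So, by Step 2, $\tau_1>0$ on a whole line $y'=\Lambda$ with $\Lambda>|y_0'|$.

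For $|y'|\le\Lambda$ and large $|x'|$, the terms $J^+_{\pm\infty}$ dominate, and again $\tau_1>0$. Thus, for large $T$, the function $\phi$ is positive on the top and on the lateral sides of a rectangle, and negative at an interior point. But $u$ is bounded on this rectangle, because $\tau>0$. This contradicts the maximum principle for (\ref{heat}), with $-y$ as time \cite{PW}.
\end{proof}

\begin{lemma}\label{L3}
Let $l\in Q$, $b\in P$, $l<\beta_0<b$ with $\beta_0\notin Z$, and $M=Z\cap(\beta_0,b)$. If $v_l\in\langle(-\infty,l)\cup M\rangle$, then $v_b\in\langle(-\infty,l)\cup M\rangle$.
\end{lemma}

\begin{proof}
Suppose that $v_l$ is in this span and $v_b$ is not. Then each of $l$ and $b$ belongs to some basis and is missing from another. So $D_l$ and $D_b$ are finite and continuous in $\vartheta$.

Take $\vartheta=-4(z-\alpha)(z-\beta)(z-b)$ on the triangle $l+\eta\le\alpha\le\beta\le b$, where $\eta>0$ is small. Its boundary consists of four consecutive arcs, on which (\ref{greedy}) gives the following signs.
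\begin{enumerate}
\item On $\alpha=l+\eta$, $\beta\le\beta_0$, we have $\vartheta(l)=O(\eta)$, while $\vartheta$ is bounded below on $M$ by a positive constant. So $\vartheta>\vartheta(l)$ on $(-\infty,l)\cup M$, and $D_l<0$.
\item On $\alpha=l+\eta$, $\beta\ge\beta_0$, the points of $Z\setminus\{b\}$ with $\vartheta\ge0$ lie in $(-\infty,l]\cup M$. So $D_b>0$.
\item On $\beta=b$, we have $\{\vartheta\ge\vartheta(l)\}=(-\infty,l]$. So $D_l>0$.
\item On $\alpha=\beta$, we have $\vartheta\ge0$ on $(-\infty,b)$. So $D_b\le0$.
\end{enumerate}
The Poincar\'e--Miranda theorem states that two continuous functions on a square have a common zero if one has opposite weak signs on one pair of opposite sides and the other on the other pair. So $l$ and $b$ are both active for some $\vartheta$ in the triangle. This contradicts Lemma \ref{L2}.
\end{proof}

\subsection{End of the proof of Theorem \ref{T3}}

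Suppose that some minor is negative. Let $Z\cap[l,b]$, with $l,b\in Z$, be a minimal window in which such an $I$ lies. By minimality and the echelon form, $l\in Q$ and $b\in P$, and every set lying in this window that contains $l$ or omits $b$ has a nonnegative minor. Let $k=|Q\cap[l,b]|$.

We first work in the matrix $A_{[l,b]}$. Among the sets with negative minor, choose $I$ with the largest $S_1$. Expand $v_l$ in the basis $I$, let $g$ be the least point that occurs, and put $M=Z\cap[g,b)$.

Let $f\in M\setminus I$, so that $l<g<f<b$. Write $[ij]$ for the minor of $(I\setminus\{g,b\})\cup\{i,j\}$. The Pl\"ucker relation reads
\[
[lf]\,[gb]=[lg]\,[fb]+[lb]\,[gf].
\]
Here $[gb]<0$. The minors $[lf]$, $[lg]$ and $[gf]$ are nonnegative by minimality of the window, and $[fb]\ge0$ by the choice of $I$. Also $[lb]>0$, by minimality and the choice of $g$. Hence $[gf]=0$.

It follows that $\langle M\rangle\subset\langle I\setminus\{b\}\rangle$, so $v_b\notin\langle M\rangle$. By Lemma \ref{L3}, $v_l\notin\langle M\rangle$ as well. But $v_l\in\langle M\cup\{b\}\rangle$ by the choice of $g$. Therefore $v_b\equiv\lambda v_l$ modulo $\langle M\rangle$, with $\lambda\ne0$. Applying (\ref{exch}) to $I$ and $(I\setminus\{b\})\cup\{l\}$ gives
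\begin{equation}\label{neg}
\lambda(-1)^{k-1}<0 .
\end{equation}

Now return to a large window and take $\vartheta=-4(z-l)(z-\beta)(z-b)$, with $\beta$ in the gap of $Z$ immediately to the left of $g$. Choose $\beta$ so that $l,b$ is the only pair of points of $Z$ on a common level; this excludes only countably many values. The points of $Z$ with $\vartheta>0$ are those of $(-\infty,l)\cup M$. Modulo their span, $v_b\equiv\lambda v_l\neq0$. Thus
\[
\F=\{K\cup\{l\},\ K\cup\{b\}\},
\]
and both minors are positive, because $\tau_0\ge0$. We claim that both bases lie in $[l,b]$.

Suppose that a point $l'\in Q$ with $l'<l$ is missing from $K$. By (\ref{greedy}), $v_{l'}\in\langle(-\infty,l')\cup M\rangle$. Lemma \ref{L3} then puts $v_b$ in this span, which is false.

Suppose that a point $b'\in P$ with $b'>b$ belongs to $K$. By (\ref{greedy}), $v_{b'}\notin\langle(-\infty,l)\cup(\beta,b')\rangle$. But $v_l$ is in this span, which contradicts Lemma \ref{L3}.

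The matching of $P'$ with $Q'$ now shows that both bases lie in $[l,b]$. Hence $|K\cap(l,b)|=k-1$, and (\ref{exch}) gives $\lambda(-1)^{k-1}>0$. This contradicts (\ref{neg}) and proves the theorem. \qed

\section{Multi-soliton solutions of KP-2 equation with one and two integrable boundaries}

Let $R$ satisfy (\ref{sym}), and discard the points that carry no nonzero amplitude. Then $z\to a-z$ interchanges $P$ and $Q$, so it has no fixed point in $Z$.

For any such partition of $Z$, let $\varepsilon(z)=\pm1$ alternate along $Z$ and put
\begin{equation}\label{Omega}
\Omega_a(f,g)=\sum_{z\in Z}\varepsilon(z)\,f_z\,g_{a-z}.
\end{equation}
This form is skew-symmetric. The sum is finite for vectors whose supports are bounded below. On the rows $q$ and $a-p$ of $A$ it equals $\varepsilon(q)A_{a-p,\,a-q}+\varepsilon(p)A_{qp}$. Now $-\varepsilon(p)\varepsilon(q)=(-1)^{|Z\cap(q,p)|}$ and $|Q\cap(a-p,a-q)|=|P\cap(q,p)|$. So, by (\ref{A}), condition (\ref{sym}) says exactly that the rows of $A$ are isotropic for $\Omega_a$. Theorems \ref{T1} and \ref{T3} and Lemma \ref{L1}(iii) give the classification.

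\begin{corollary}\label{C2}
Consider admissible KP-2 kernels with real spectral points.

{\rm(i)} The real nonsingular solutions with $u_y|_{y=0}=0$ are exactly those for which $A$ is totally nonnegative with rows isotropic for $\Omega_0$. For a set $Z=-Z$ of $2k$ points, all carrying amplitudes, they correspond one-to-one to the points of the totally nonnegative Lagrangian Grassmannian whose echelon form has no zero column and no row consisting of its pivot alone.

{\rm(ii)} The real nonsingular solutions in the wedge are exactly those for which $A$ is totally nonnegative with rows isotropic for both $\Omega_0$ and $\Omega_a$, where $a=c/6$.
\end{corollary}

For example, take $P=\{p_1<\dots<p_k\}$ with $p_1>0$, and $Q=-P$. The Cauchy matrix $[1/(p_i+p_j)]$ has positive minors. By (\ref{CI}), the condition in (i) is that the matrix $R(p_i,-p_j)$ be symmetric with all minors nonnegative. This family has $k(k+1)/2$ free amplitudes.

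\subsection{General construction in the wedge}

Let $c>0$. Choose $k$ points in $(0,a/2)$ and assign each of them to $P$ or to $Q$. Extend this choice to the whole line so that $z\to-z$ and $z\to a-z$ interchange $P$ and $Q$. The gaps $(z,z^+)$ between neighbouring points of $Z$ fall into $k+1$ orbits of the group generated by these reflections. No two gaps of one orbit are adjacent.

For an orbit $O$ and a number $\kappa\ge0$, define an operation on $A$. For every gap $(z,z^+)$ in $O$, add $\kappa$ times column $z$ to column $z^+$. Then restore the reduced echelon form. This is a periodic version of the symmetric bridges of \cite{Kar}.

In each window, the operation multiplies $A_W$ on the right by a bidiagonal matrix with nonnegative entries, and on the left by a unitriangular matrix. By the Cauchy--Binet formula, it preserves total nonnegativity.

On rows, the column operation acts as $1+\kappa E$, where $(Ef)_{z^+}=f_z$ for the gaps of $O$ and the other components of $Ef$ vanish. We have $E^2=0$. Since $\varepsilon$ alternates and $O$ is symmetric, $\Omega(Ef,g)+\Omega(f,Eg)=0$ for $\Omega=\Omega_0$ and $\Omega=\Omega_a$. So both forms are preserved.

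Start from $R=0$ and apply finitely many such operations. The result is the echelon form of a periodic band matrix, so its entries grow at most exponentially in $p-q$. By (\ref{phase}), the kernel is admissible. Hence \emph{every such sequence of operations gives a real nonsingular solution in the wedge}.

\subsection{The simplest lattice}

For $k=1$, take $P=\delta+a\Z$ and $Q=-\delta+a\Z$ with $0<\delta<a/2$. Condition (\ref{wedge}) means precisely that
\[
R\bigl(\delta+(m+j)a,\,-\delta+ma\bigr)=r_j,\qquad j\ge0,
\]
does not depend on $m$. By (\ref{phase}), this kernel is admissible if and only if $\limsup j^{-3}\ln|r_j|\le0$. The determinant formula becomes
\begin{equation}\label{Toep}
\tau=\det\Bigl(\delta_{mn}+\sum_{j\ge0}\frac{r_j\,e^{\theta(\delta+(m+j)a)-\theta(-\delta+ma)}}{2\delta+(m+j-n)a}\Bigr)_{m,n\in\Z}.
\end{equation}

\begin{corollary}\label{C3}
The wedge solution {\rm(\ref{Toep})} is real and nonsingular if and only if
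\[
r_j=\int_0^\infty\xi^j\,d\nu(\xi),\qquad j\ge0,
\]
for a positive measure $\nu$ on $[0,\infty)$.
\end{corollary}

\begin{proof}
Let the solution be real and nonsingular, so that all $C_I\ge0$. Take $P'$ among the points $\delta+ia$ and $Q'$ among the points $-\delta-ja$, with $i,j\ge0$. The Cauchy factors in (\ref{CI}) are then positive, so all minors of the Hankel matrix $(r_{i+j})$ are nonnegative. In particular, $(r_{i+j})$ and $(r_{i+j+1})$ are positive semidefinite. By Stieltjes' theorem \cite{Akh}, $r_j$ is a moment sequence on $[0,\infty)$.

Conversely, let $r_j$ be such a sequence. Each minor involves finitely many moments, and these are also the moments of a finitely supported positive measure on $[0,\infty)$. So we may assume that $\nu$ has finite support. The entries (\ref{A}) in one row have the generating function
\[
f(\zeta)=\sum_j(-1)^jr_j\zeta^j=\int\frac{d\nu(\xi)}{1+\xi\zeta}.
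\]
The two operations of Section 5.1 act on it by $f\to f+\kappa$ and $f\to f/(1+\kappa\zeta f)$. The function $f$ has a terminating Stieltjes continued fraction
\[
f=\kappa_0+\cfrac1{\kappa_1\zeta+\cfrac1{\kappa_2+\cdots}}
\]
with nonnegative coefficients \cite{Akh,HT}. So it is obtained from $f=0$ by these operations, and $A$ is totally nonnegative.
\end{proof}

The link between such continued fractions and totally nonnegative Hurwitz matrices is known \cite{HT,Dy}; the matrix $A$ here is of that type.

The measure with mass $r>0$ at $\xi=0$ gives
\begin{equation}\label{reg}
\tau=\sum_{S\subset\Z\ \mathrm{finite}}\ \prod_{m\in S}\frac r{2\delta}\,e^{2\delta[x+2may-(12m^2a^2+4\delta^2)t]}
\prod_{\substack{m<n\\ m,n\in S}}\frac{(m-n)^2a^2}{(m-n)^2a^2-4\delta^2}.
\end{equation}
This is the superposition of a soliton of amplitude $2\delta^2$, perpendicular to the boundary $y=0$, with all its images. Formula (\ref{reg}) also solves the wedge problem when $2\delta>a$ and $2\delta\notin a\Z$. In that case the coefficient with $S=\{0,1\}$ is negative, and the solution is singular by Theorem \ref{T3}. So this regular reflection requires $c>12\delta$, which is Miles' threshold \cite{Miles,Kod}.

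A mass $r$ at a point $\xi>0$ gives $f=r/(1+\xi\zeta)$. The matrix $A$ is then row-equivalent to a matrix with entries $1,r,\xi$ at three consecutive spectral points in each row. These are the resonant triads that underlie Mach reflection.

\section{Conclusions}

For admissible kernels, the integrable boundary condition of the KP equation is equivalent to a reflection symmetry of the kernel. Two non-parallel boundaries generate an infinite group of reflections, and the corresponding infinite determinants converge to exact solutions in a wedge.

Reality and nonsingularity are equivalent to positive semidefiniteness for one-sided KP-1 kernels, and to total nonnegativity for KP-2 kernels with real spectral points. In these classes, this describes all real nonsingular solutions in the half-plane and in the wedge.

The classification concerns discrete kernels with $\re(p-q)>0$. It does not cover lumps or solutions periodic in $x$. For KP-1 kernels that are not one-sided, and for KP-2 kernels with non-real points, Theorem \ref{T1} and the reality conditions (\ref{real}) remain valid, but we have not given a criterion of nonsingularity.

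\end{document}
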